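\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,parskip}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Zp}{\mathbb{Z}/p\mathbb{Z}}

\title[The transgression map for Fermat curves]{The transgression map for Fermat curves via the Heisenberg cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Davis and Pries described the contribution of Heisenberg extensions of $\mathbb{Q}(\zeta_p)$
to the Galois cohomology of the mod $p$ homology of the Fermat curve of exponent $p$.
Their proof depends on a closed formula for the Galois action on the homology.
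We give a short proof of their theorem which needs no such formula.
A single cyclic cover of the Fermat curve supplies the arithmetic input:
certain of its fibers are the Heisenberg extensions, and its fibers over two cusps
determine how the norms of Galois elements act on the homology.\\
MSC2020: primary 11R34, 11D41; secondary 11R18, 14H30, 20J06.
\end{abstract}

\maketitle

\section{Introduction}

Fix an odd prime $p$ which satisfies Vandiver's conjecture, and put $r=(p-1)/2$.
Write $K=\mathbb{Q}(\zeta)$, where $\zeta$ is a primitive $p$th root of unity.
The roots of $1-(1-x^p)^p$ generate an extension $L/K$ whose Galois group $Q$ is isomorphic to $(\Zp)^{r+1}$.

Denote by $U$ the affine Fermat curve $x^p+y^p=1$ over $K$, and by $Y \subset U$ the locus $xy=0$.
By a theorem of Anderson \cite[Section 10.5]{Anderson}, the absolute Galois group $G_K$ acts through $Q$ on the
relative homology $\rH_1(U,Y;\Zp)$. Let $M$ be a subquotient of this Galois module, for example the homology of the projective Fermat curve.

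In \cite{DP}, Davis and Pries construct $r$ Heisenberg extensions of $K$ whose compositum contains $L$.
The Galois group $\bar{G}$ of the compositum lies in an exact sequence
\begin{equation} \label{Eext}
1 \to \bar{N}_H \to \bar{G} \to Q \to 1,
\end{equation}
which gives a transgression map
\[d_{2,H}: \rH^1(\bar{N}_H, M)^Q \to \rH^2(Q,M).\]
Their main result \cite[Theorem 4.18]{DP} describes $\Ker(d_{2,H})$ by linear equations in $M$.
The purpose of this paper is to give a simpler proof of that result, which is Theorem \ref{Tmain} below.

The proof in \cite{DP}, the only earlier one that we know, has three parts.
The first is a calculation with radicals which finds the class of \eqref{Eext} \cite[Proposition 4.16]{DP}.
The other two are theorems of Davis, Pries, Stojanoska, and Wickelgren.
One is a criterion for the vanishing of a transgression, obtained by comparing two resolutions \cite[Theorem 1.2]{DPSW2}.
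The other states that the norm $1+q+\cdots+q^{p-1}$ of $q \in Q$ annihilates the homology,
with an exception when $p=3$ \cite[Theorem~4.6]{DPSW2}.
This last theorem carries most of the difficulty.
It is deduced from a closed formula for the action of $Q$ \cite[Theorem~3.5]{DPSW2}.
That formula is found by recovering Anderson's analogue of the gamma function from its logarithmic derivative,
using an Artin--Schreier equation and two truncated exponential maps.

Here we work instead with the cover $V \to U$ given by
\begin{equation} \label{Ecover}
z^p = D(x), \quad \text{where} \quad D(x)=\prod_{j=1}^{p-1}(1-\zeta^j x)^j.
\end{equation}
In Section \ref{Sheis}, we check that this equation produces Heisenberg groups.
We then read off the class of \eqref{Eext} from the embedding of $\bar{G}$ in a product of such groups.
In Section \ref{Snorm}, we show that the monodromy of $V$ detects the only coefficient of the Galois action on which the norm depends.
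The theorem on norms thereby reduces to deciding whether $D(1)$ is a $p$th power in $K$.
This is the main new step.
In Section \ref{Smain}, we finish by writing down what it means for a group extension of $Q$ to split.
None of the three results above is assumed.

The cover itself is well known. Lemma \ref{Lheis} is a case of the construction in \cite[Section~2.4]{Sharifi};
for function fields, see \cite[Theorem~2.1.4]{HM}.
Banerjee and Merel \cite{BM} study the Heisenberg cover of the Fermat curve and the fields of definition of its cusps,
where the prime $3$ is also exceptional.
The polynomial $D$ is the cyclic quantum dilogarithm; its functional equation and the class of $D(1)$ modulo $p$th powers
appear in \cite[Lemma 2.4 and its proof]{CGZ}.
The coefficient that governs the norm, and the sum of squares in \eqref{ED1}, already occur in \cite[Section 4.1]{DPSW2}.
Kummer theory is used to follow the Galois action on a path in \cite[Section 4]{DPSW1}, there on a punctured line.

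\subsection{Motivation}

Let $E$ be the largest elementary abelian $p$-extension of $L$ that is unramified outside $p$.
The group $\rH^1(\Gal(E/K),M)$ is of interest because of its role in obstructions to rational points on the Fermat curve
\cite[Section 1.1]{DP}.
The Heisenberg extensions are built by extracting $p$th roots of elements of $L$ which are units away from $p$, so they lie in $E$.
Thus $\rH^1(\bar{G},M)$ is a subgroup of $\rH^1(\Gal(E/K),M)$, and the exact sequence
\[0 \to \rH^1(Q,M) \to \rH^1(\bar{G},M) \to \Ker(d_{2,H}) \to 0\]
shows that $\Ker(d_{2,H})$ measures the classes which they add to $\rH^1(Q,M)$.

\section{Background}

This section lists everything that we take from the literature.
Vandiver's conjecture and Anderson's theorem on the action of $G_L$ are needed only to define the
basis of $Q$ and the action of $Q$ that appear in the statement of Theorem \ref{Tmain}.

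\subsection{Field theory} \label{Sfield}

Let $\bar{K}$ be the algebraic closure of $K$ in $\mathbb{C}$.
Put $t_0=\zeta$ and $t_k=1-\zeta^{-k}$ for $1 \leq k \leq r$.
Choose a $p$th root of each $t_i$ and write $w=\sqrt[p]{t_0}$.
These $r+1$ roots generate $L$ over $K$.
Under Vandiver's conjecture, $Q$ has a basis $\tau_0, \ldots, \tau_r$ such that $\tau_i$ multiplies $\sqrt[p]{t_i}$ by $\zeta$
and fixes $\sqrt[p]{t_j}$ for $j \neq i$ \cite[Corollary 3.7]{DPSW1}.

For $1 \leq k \leq r$, define
\[F_k=K(w, \sqrt[p]{t_k}) \quad \text{and} \quad R_k=F_k\bigl(\sqrt[p]{D(w^{-k})}\bigr).\]
The fields $R_k$ are the Heisenberg extensions of \cite[Section 4.4]{DP}.
Their compositum $\tilde{R}$ contains $F_1 \cdots F_r=L$.
The groups in \eqref{Eext} are $\bar{G}=\Gal(\tilde{R}/K)$ and $\bar{N}_H=\Gal(\tilde{R}/L)$.

\subsection{Homology} \label{Shom}

All homology is \'etale homology over $\bar{K}$, with coefficients in $\Zp$.
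The automorphisms $\epsilon_0(x,y)=(\zeta x,y)$ and $\epsilon_1(x,y)=(x,\zeta y)$ make $\rH_1(U,Y)$ a module over
\[\Lambda_1=(\Zp)[y_0,y_1]/\langle y_0^p, y_1^p \rangle, \quad \text{where } y_i=\epsilon_i-1.\]
They are defined over $K$, so $G_K$ acts $\Lambda_1$-linearly.
Let $\beta$ be the real path $t \mapsto (\sqrt[p]{t}, \sqrt[p]{1-t})$ from $(0,1)$ to $(1,0)$.
Then $\rH_1(U,Y)$ is free over $\Lambda_1$ with basis $\beta$ \cite[Theorem 6]{Anderson},
and $G_L$ acts trivially on it \cite[Section 10.5]{Anderson}.

The subgroup $\rH_1(U)$ is the kernel of the boundary map $\rH_1(U,Y) \to \rH_0(Y)$.
The endpoints of $\beta$ lie in different orbits of $\langle \epsilon_0,\epsilon_1\rangle$,
and their annihilators in $\Lambda_1$ are $\langle y_0 \rangle$ and $\langle y_1 \rangle$.
Hence, as in \cite[Proposition 6.2]{DPSW1},
\begin{equation} \label{EH1U}
\rH_1(U)=y_0y_1 \Lambda_1 \beta.
\end{equation}

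\subsection{Monodromy} \label{Smono}

We use the following standard facts about an \'etale $\mu_p$-cover $V \to U$ defined over $K$.
Its monodromy is a homomorphism $\theta: \rH_1(U) \to \mu_p$, which is non-trivial if $V_{\bar{K}}$ is connected.
If $\epsilon_i$ lifts to an automorphism of $V_{\bar{K}}$ commuting with $\mu_p$, then $\theta \circ \epsilon_i=\theta$.

Transport along $\beta$ is a $\mu_p$-equivariant bijection $T$ from the geometric fiber over $(0,1)$ to the one over $(1,0)$.
For $g \in G_K$, the \'etale path $g\beta$ has the same endpoints as $\beta$, and transport along it is $gTg^{-1}$.
The loop $\beta^{-1} \circ g\beta$ has class $g\beta-\beta \in \rH_1(U)$,
so $T^{-1}gTg^{-1}$ is multiplication by $\theta(g\beta-\beta)$.
In particular, if $P \in V(K)$ lies over $(0,1)$, then
\begin{equation} \label{Emono}
g(TP)=\theta(g\beta-\beta) \cdot TP.
\end{equation}

\subsection{The transgression map} \label{Strans}

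The group $\bar{N}_H$ acts trivially on $M$, so $\rH^1(\bar{N}_H,M)^Q$ consists of the $Q$-equivariant homomorphisms
$\phi: \bar{N}_H \to M$.
If $\omega \in \rH^2(Q,\bar{N}_H)$ is the class of \eqref{Eext}, then $d_{2,H}(\phi)=-\phi_*\omega$ \cite[Theorem 2.4.4]{NSW}.
The class $\phi_*\omega$ is that of the pushout extension
\begin{equation} \label{Epush}
0 \to M \to \Gamma_\phi \to Q \to 1, \quad \text{where} \quad
\Gamma_\phi=(M \rtimes \bar{G})/\{(-\phi(n),n) \mid n \in \bar{N}_H\};
\end{equation}
see \cite[IV, \S 3]{Brown}. So $\phi \in \Ker(d_{2,H})$ if and only if \eqref{Epush} splits.

\section{Heisenberg extensions and the classifying element} \label{Sheis}

\subsection{Heisenberg extensions from points of the Fermat curve}

Since $1-x^p=\prod_{j=1}^{p}(1-\zeta^j x)$, shifting the index in \eqref{Ecover} gives
\begin{equation} \label{Efunctional}
(1-x^p)D(\zeta x)=\prod_{j=1}^{p}(1-\zeta^j x)^j=(1-x)^pD(x).
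\end{equation}
We will apply the next lemma to the points $(w^{-k},\sqrt[p]{t_k})$ of $U$ and also to its generic point.

\begin{lemma} \label{Lheis}
Let $K'$ be a field containing $K$. Let $F=K'(x,y)$ have degree $p^2$ over $K'$, where $x^p \in K'$ and $x^p+y^p=1$.
Let $R=F(z)$, where $z^p=D(x)$.
Then $R/K'$ is Galois, $\Gal(R/K')$ is non-abelian of exponent $p$, and $\Gal(R/F)$ is a central subgroup of order $p$.
That is, $\Gal(R/K')$ is the Heisenberg group of order $p^3$.
\end{lemma}

\begin{proof}
The group $\Gal(F/K')$ is generated by $\sigma:(x,y) \mapsto (\zeta x,y)$ and $\tau:(x,y) \mapsto (x,\zeta y)$.
Put $u=(1-x)/y$. Then $\tau$ fixes $D(x)$, and $\sigma$ multiplies it by $u^p$ by \eqref{Efunctional}.
Hence $R/K'$ is Galois. After extending $\sigma$ and $\tau$ to $R$, we have
$\sigma z=\zeta^a uz$ and $\tau z=\zeta^b z$ for some $a,b$.
Now $\tau u=\zeta^{-1}u$ and $\prod_{j=0}^{p-1}\sigma^j u=(1-x^p)/y^p=1$. Therefore
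\[\tau\sigma z=\zeta^{-1}\sigma\tau z \quad \text{and} \quad \sigma^p=\tau^p=1.\]
So the commutator of $\sigma$ and $\tau$ is a non-trivial element of $\Gal(R/F)$.
Thus $\Gal(R/F)$ has order $p$, and $\sigma,\tau$ generate $\Gal(R/K')$.
A normal subgroup of order $p$ in a $p$-group is central.
Finally, all commutators lie in $\Gal(R/F)$ and $p$ is odd, so $(gh)^p=g^ph^p[h,g]^{p(p-1)/2}=g^ph^p$ for all $g,h$.
Hence the exponent is $p$.
\end{proof}

\subsection{The classifying element}

For $0 \leq i \leq r$, choose any lift $s_i \in \bar{G}$ of $\tau_i$.
For $0 \leq j<k \leq r$, put $c_{j,k}=s_ks_js_k^{-1}s_j^{-1} \in \bar{N}_H$.

\begin{proposition} \label{Pclass}
The group $\bar{G}$ has exponent $p$. The subgroup $\bar{N}_H$ is central and has basis $c_{0,1}, \ldots, c_{0,r}$.
If $1 \leq j<k \leq r$, then $c_{j,k}=1$.
\end{proposition}

\begin{proof}
Lemma \ref{Lheis} applies to $R_\ell/K$, with $(x,y)=(w^{-\ell},\sqrt[p]{t_\ell})$.
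Restriction embeds $\bar{G}$ in $\prod_{\ell=1}^r \Gal(R_\ell/K)$, which has exponent $p$.
It carries $\bar{N}_H$ into the central subgroup $Z=\prod_{\ell=1}^r \Gal(R_\ell/F_\ell) \simeq (\Zp)^r$.

Consider the $\ell$th factor. If $i \notin \{0,\ell\}$, then $s_i$ fixes $F_\ell$, so its image is central.
The images of $s_0$ and $s_\ell$ generate this non-abelian factor modulo its center, so they do not commute.
Thus the $\ell$th component of $c_{j,k}$ is non-trivial exactly when $(j,k)=(0,\ell)$.
It follows that $c_{j,k}=1$ for $j \geq 1$, and that the elements $c_{0,k}$ form a basis of $Z$, and so of $\bar{N}_H$.
\end{proof}

\section{The kernel of the transgression map}

\subsection{Norms and the Heisenberg cover} \label{Snorm}

For $g$ in $G_K$ or in $Q$, write $N_g=1+g+\cdots+g^{p-1}$. In characteristic $p$, this equals $(g-1)^{p-1}$.

\begin{proposition} \label{Pnorm}
Let $g \in G_K$. If $p \geq 5$ or $g(w)=w$, then $N_g$ annihilates $\rH_1(U,Y)$.
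If $p=3$ and $g(w) \neq w$, then $N_g$ acts on $\rH_1(U,Y)$ as multiplication by $y_0^2y_1^2$.
\end{proposition}

\begin{proof}
By \eqref{EH1U}, $g\beta-\beta=y_0y_1h\beta$ for some $h \in \Lambda_1$. Let $h_0 \in \Zp$ be the constant term of $h$.
Since $y_0^p=y_1^p=0$, the norm $N_g$ acts as multiplication by
\[(y_0y_1h)^{p-1}=h_0^{p-1}(y_0y_1)^{p-1}.\]
So it suffices to show that $h_0=0$ if and only if $p \geq 5$ or $g(w)=w$.

Let $V$ be the normalization of $U$ in the extension $z^p=D(x)$ of its function field.
The function $1-\zeta^jx$ vanishes on $U$ only at $(\zeta^{-j},0)$, where it is a unit times $y^p$.
So every zero of $D(x)$ has order divisible by $p$, and $V \to U$ is an \'etale $\mu_p$-cover defined over $K$.
Apply Lemma \ref{Lheis} with $K'=\bar{K}(x^p)$ and $F=\bar{K}(U)$.
It shows that $V_{\bar{K}}$ is connected, and that $\epsilon_0$ and $\epsilon_1$ lift to automorphisms commuting with $\mu_p$.
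By Section \ref{Smono}, the monodromy $\theta$ is non-trivial, and it is trivial on $y_0\rH_1(U)+y_1\rH_1(U)$.
As $y_0y_1\beta$ generates the $\Lambda_1$-module $\rH_1(U)$, we conclude that
\begin{equation} \label{Edetect}
\theta(y_0y_1\beta) \neq 1 \quad \text{and} \quad \theta(g\beta-\beta)=\theta(y_0y_1\beta)^{h_0}.
\end{equation}

Since $D(0)=1$ and $D(1) \neq 0$, the fibers of $V$ over the endpoints of $\beta$ are given by $z^p=1$ and $z^p=D(1)$.
Transport along $\beta$ takes the $K$-point $(x,y,z)=(0,1,1)$ to a point $(1,0,v)$ with $v^p=D(1)$.
By \eqref{Emono}, $\theta(g\beta-\beta)=g(v)/v$.
By \eqref{Edetect}, $h_0=0$ if and only if $g$ fixes $v$.

It remains to identify $K(v)$. Pair the factors of $D(1)$ with indices $j$ and $p-j$, and use $1-\zeta^j=-\zeta^jt_j$. This gives
\begin{equation} \label{ED1}
D(1)=\prod_{j=1}^r(-\zeta^jt_j)^j\,t_j^{p-j}=\zeta^{e}(\pm t_1 \cdots t_r)^p,
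\quad \text{where} \quad e=\sum_{j=1}^r j^2=\frac{r(r+1)p}{6}.
\end{equation}
If $p \geq 5$, then $p$ divides $e$ and $v \in K$. If $p=3$, then $e=1$ and $K(v)=K(w)$.
\end{proof}

In particular, when $p=3$, multiplication by $y_0^2y_1^2$ coincides with $N_{\tau_0}$.
It is therefore defined on every Galois subquotient of $\rH_1(U,Y)$.

\subsection{The kernel of $d_{2,H}$} \label{Smain}

\begin{theorem}[{\cite[Theorem 4.18]{DP}}] \label{Tmain}
Suppose that $p$ is an odd prime satisfying Vandiver's conjecture and that $M$ is a subquotient of $\rH_1(U,Y;\Zp)$.
The map $\phi \mapsto (\phi(c_{0,1}), \ldots, \phi(c_{0,r}))$ is an isomorphism from $\Ker(d_{2,H})$ onto the group of
tuples $(\mu_1,\ldots,\mu_r) \in (M^Q)^r$ for which there exist $m_0,\ldots,m_r \in M$ satisfying:
\begin{enumerate}
\item $\mu_k=(1-\tau_k)m_0-(1-\tau_0)m_k$ for $1 \leq k \leq r$;
\item $(1-\tau_k)m_j-(1-\tau_j)m_k=0$ for $1 \leq j<k \leq r$;
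\item $y_0^2y_1^2m_0=0$, if $p=3$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{Pclass}, the values $\mu_k=\phi(c_{0,k})$ identify $\rH^1(\bar{N}_H,M)^Q$ with $(M^Q)^r$.
By Section \ref{Strans}, $\phi \in \Ker(d_{2,H})$ if and only if $\Gamma_\phi \to Q$ splits.
Since $Q$ is elementary abelian with basis $\tau_0,\ldots,\tau_r$, a splitting is a choice of lifts of the $\tau_i$
which commute with each other and have trivial $p$th powers.

The lifts of $\tau_i$ are the classes of $(m_i,s_i)$ for $m_i \in M$.
We have $s_i^p=1$ by Proposition \ref{Pclass}, and $s_ks_j=c_{j,k}s_js_k$ for $j<k$. So, in $\Gamma_\phi$,
\begin{align*}
(m_i,s_i)^p &= (N_{\tau_i}m_i,\ 1),\\
(m_j,s_j)(m_k,s_k) &= (m_j+\tau_jm_k,\ s_js_k),\\
(m_k,s_k)(m_j,s_j) &= (m_k+\tau_km_j+\phi(c_{j,k}),\ s_js_k).
\end{align*}
The lifts commute if and only if $\phi(c_{j,k})=(1-\tau_k)m_j-(1-\tau_j)m_k$ for all $j<k$.
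For $j=0$ this is (1). For $j \geq 1$ it is (2), because $c_{j,k}=1$.
The $p$th powers are trivial if and only if $N_{\tau_i}m_i=0$ for all $i$.
By Proposition \ref{Pnorm}, this is automatic unless $p=3$ and $i=0$, in which case it is (3).
\end{proof}

\begin{example}
For $p=3$, the calculation in \cite[Example 3.7]{DPSW2} gives
\[\tau_0\beta-\beta=y_0y_1(1-y_0-y_1)\beta \quad \text{and} \quad \tau_1\beta-\beta=y_0y_1(-y_0-y_1+y_0y_1)\beta.\]
So $h_0=1$ for $\tau_0$ and $h_0=0$ for $\tau_1$.
This agrees with the proof of Proposition \ref{Pnorm}: the cube roots of $D(1)=-\zeta t_1^3$ are moved by $\tau_0$ and fixed by $\tau_1$.
\end{example}

\begin{remark}
The proof of Proposition \ref{Pnorm} uses neither Vandiver's conjecture nor the triviality of the action of $G_L$,
so that proposition holds for every odd prime.
Also, Proposition \ref{Pclass} and Theorem \ref{Tmain} hold, with the same proofs, if each $R_k$ is replaced by any
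Heisenberg extension of $K$ of degree $p^3$ containing $F_k$.
\end{remark}

\end{document}
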